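\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\ee{\emptyset}
\def\ot{\otimes}
\def\C{\mathbb C}
\def\X{\overline X}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\U{\mathcal U}
\def\R{\mathcal R}
\def\Q{\mathcal Q}
\def\A{\mathcal A}
\def\LL{\mathcal L}
\def\wt{\operatorname{wt}}
\def\gr{\operatorname{gr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Free Resolution and Cohomology\\ of Quiver $D$-Modules: Short Proofs}
\bigskip

{\bf Abstract}
\end{center}

{\small Khoroshkin and Varchenko consider the $D$-module attached to a quiver of an arrangement of hyperplanes. They prove that an explicit complex is a free resolution of this module. For a central arrangement and a quiver with small maps, they deduce that the quiver computes the cohomology of the corresponding perverse sheaf. We give short proofs of both theorems. The first uses one spinor identity and one filtration. The second uses the Euler operator and requires only that one matrix have no negative integer eigenvalue. The same operator shows, without gluing or duality of quiver $D$-modules, that the complex of flag forms computes intersection cohomology.

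\tableofcontents}

\section{Introduction}

{\bf 1}. A quiver $\V$ of an arrangement of hyperplanes in $X=\C^N$ has a vector space for each stratum and a pair of maps for each pair of adjacent strata. These data are the generators and relations of a $D$-module $E\V$. The main line of the paper \cite{KV} by Khoroshkin and Varchenko consists of three results.
\begin{enumerate}
\item[(A)] For every arrangement and every quiver, an explicit complex $\R\V$ is a free resolution of $E\V$ \cite[Theorem 4.13]{KV}.
\item[(B)] If the arrangement is central and the maps of $\V$ are close to zero, a finite-dimensional complex $C_+(\V)$ computes the de Rham cohomology of $E\V$ \cite[Theorem 5.6]{KV}.
\item[(C)] For a central arrangement and a logarithmic connection with small residues, the Aomoto complex computes the cohomology of the local system, and the complex of flag forms computes its intersection cohomology \cite[Corollary 5.8]{KV}.
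\end{enumerate}
We prove (A) as stated, and (B), (C) with smallness replaced by weaker, explicit conditions. Only definitions are taken from \cite{KV}.

\bigskip
{\bf 2}. For (A), we represent each stratum by a pure spinor. Then $d^2=0$ follows from a single identity, valid for all paths of length two. Exactness follows from the order filtration, shifted on each stratum by \emph{half} of its codimension.

For (B), we observe that a polynomial in the Euler operator, corrected by the grading, kills $E\V$. By (A) it is homotopic to zero on $\R\V$. We never need a formula for the homotopy.

\medskip\noindent
{\it Example 1.1}. Take the point $0$ in $\C$. A quiver is a pair of maps $a:V_\ee\to V_\a$, $a':V_\a\to V_\ee$. The relations of $E\V$ are $\partial v=av$ and $zu=a'u$, for $v\in V_\ee$, $u\in V_\a$. They give
\[
(\partial z-1)v=a'a\,v,\qquad \partial z\,u=aa'\,u .
\]
The de Rham complex is graded. Its part of weight $0$ is $-a:V_\ee\to V_\a$. Its part of weight $k\geq1$ is the map $(v,u)\mapsto(-kv-a'u,\ u-av)$, which is invertible exactly when $k+a'a$ is. So the hypothesis of Theorem \ref{B} below is sharp in this example.

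\medskip
Applied at an arbitrary point, the argument for (B) computes the fibres and the formal de Rham stalks of $E\V$. This is enough to recognize the direct image and the MacPherson extension, and it gives (C).

\bigskip
{\bf 3}. The resolution was suggested by Schechtman. It was announced in \cite[Proposition 3.2]{KS}, with the indication that $d^2=0$ amounts to the quiver relations and that exactness is proved as for the Koszul resolution. The reduction to Koszul complexes is therefore due to \cite{KS,KV}.

The proofs in \cite{KV} are the only detailed ones that we know. For (A), they first obtain a basis of $E\V$ by an inductive construction of the $D$-action, with a case analysis of pairs of strata, and then pass through two filtrations (Sections 7.3 and 7.9 there). For (B), they construct a second differential and analyze its Laplace operator (Section 7.11). For (C), they use the gluing construction, induction over truncated quivers, and duality (Sections 7.6, 7.7 and 7.10). We use none of these constructions.

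Our tools are classical. For pure spinors see \cite{Ch}. The filtration argument is modeled on the one for the standard resolution of a Lie algebra \cite[Chapter XIII]{CE}. Truncating a resolution at the integer roots of a $b$-function is the usual way to compute restrictions of $D$-modules, see \cite{K} and \cite[Section 5]{OaT}. The statement on the Aomoto complex goes back to \cite{ESV,STV}, and flag forms were introduced in \cite{SV}. A topological interpretation of the Shapovalov map in top degree is obtained by other means in \cite{BBM}.

\bigskip
{\bf 4}. Sections 2 and 3 fix notation for arrangements and quivers. Result (A) is stated in Section 4, and results (B), (C) in Section 5. Section 6 contains the proofs. Those of (A) and (B) occupy Sections \ref{pA} and \ref{pB}, and do not depend on Sections \ref{level0} and \ref{dirim}.

\section{Arrangements}

\subsection{Strata}
Fix finitely many affine hyperplanes $H_j$ in $X=\C^N$. The arrangement is \emph{central} if they all contain $0$. Their nonempty intersections, including $X$, are denoted by $\X_\a$. Removing from $\X_\a$ all smaller intersections gives the stratum $X_\a$, of codimension $l(\a)$. The open stratum is $X^0=X_\ee$, and $j_0:X^0\to X$ is its embedding. We write $\a\geq\b$ if $\X_\a\supset\X_\b$. If in addition $l(\b)=l(\a)+1$, we write $\a\succ\b$ and call $\a$ and $\b$ \emph{adjacent}.

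Let $T$ be the space of constant vector fields and $F$ the space of affine functions. On $\T=T\oplus F$ consider the symmetric form
\[
\langle\xi+f,\ \xi'+f'\rangle=\xi(f')+\xi'(f).
\]
For $w\in\T$, let $\iota_w$ be the odd derivation of $\bigwedge\T$ with $\iota_w(t)=\langle w,t\rangle$. Put $\T_\a=T_\a\oplus F_\a$, where $T_\a$ consists of the fields parallel to $X_\a$ and $F_\a$ of the functions vanishing on $X_\a$.

\subsection{Framings}
The formula $c(\xi+f)e=\xi\wedge e+\iota_fe$ defines the spinor action of $\T$ on $\bigwedge T$. For each $\a$ choose a nonzero $e_\a\in\bigwedge^{\rm top}T_\a$. Then
\begin{equation}\label{cliff}
c(s)c(t)+c(t)c(s)=\langle s,t\rangle,\qquad c(\T_\a)\,e_\a=0 .
\end{equation}

An \emph{edge framing} assigns to each ordered pair of adjacent strata an element $w_{\b\a}\in\T_\b\setminus\T_\a$, which is a function if $\a\succ\b$ and a vector field if $\b\succ\a$. In both cases $c(w_{\b\a})e_\a$ is a nonzero multiple of $e_\b$. We rescale the framing so that
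\begin{equation}\label{norm}
c(w_{\b\a})\,e_\a=e_\b .
\end{equation}
This determines $w_{\b\a}$ modulo $\T_\a\cap\T_\b$, and so determines the linear form $\langle w_{\b\a},\cdot\,\rangle$ on $\T_\a$. The kernel of this form is $\T_\a\cap\T_\b$. Hence $\iota_{w_{\b\a}}$ maps $\bigwedge^r\T_\a$ to $\bigwedge^{r-1}\T_\b$.

\medskip\noindent
{\bf Remark.} In \cite{KV} the element $w_{\b\a}$ is called $f_{\b,\a}$ or $\xi_{\b,\a}$. The formulas there also contain the lines $\overline\Omega_\a=(\bigwedge^{\rm top}T_\a)^*$ and maps $\pi_{\b,\a}:\overline\Omega_\a\to\overline\Omega_\b$, and $w_{\b\a}\ot\pi_{\b,\a}$ is unchanged by rescaling. Condition \eqref{norm} says that $\pi_{\b,\a}$ takes the form dual to $e_\a$ to the form dual to $e_\b$. We use these bases and omit $\overline\Omega_\a$ and $\pi_{\b,\a}$.

\section{Quivers}

\subsection{Quivers of an arrangement}
Consider finite-dimensional spaces $V_\a$ and maps $A_{\b\a}:V_\a\to V_\b$. Put
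\[
S_{\g\a}=\sum_\b A_{\g\b}A_{\b\a}.
\]
The collection $\V=\{V_\a,A_{\b\a}\}$ is a \emph{quiver} if
\begin{enumerate}
\item[(a)] $A_{\b\a}=0$ unless $\a$ and $\b$ are adjacent;
\item[(b)] $S_{\g\a}=0$ when $|l(\a)-l(\g)|=2$;
\item[(c)] $S_{\g\a}=0$ when $\a\neq\g$ and there is $\b$ with $\a\succ\b$, $\g\succ\b$.
\end{enumerate}
If two distinct strata have a common neighbor and fall under neither (b) nor (c), their closures are disjoint hyperplanes in the closure of that neighbor, hence parallel. Therefore
\begin{equation}\label{rel}
S_{\g\a}=0\qquad\text{whenever}\qquad T_\g\neq T_\a .
\end{equation}

Let $S$ be the operator $\bigoplus S_{\a\a}$ on $V=\bigoplus V_\a$. The complex $C_+(\V)$ is $V$, with $V_\a$ in degree $l(\a)$ and differential $\sum_{\a\succ\b}A_{\b\a}$. The complex $C_-(\V)$ is $V$, with $V_\a$ in degree $-l(\a)$ and differential $\sum_{\b\succ\a}A_{\b\a}$.

For $x\in X$, the spaces $V_\a$ with $x\in\X_\a$ form a quiver $\V_x$ of the arrangement of hyperplanes passing through $x$.

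\subsection{Direct images of level zero quivers}\label{level0}
Let $B^j$ be operators on a finite-dimensional space $W$, one for each hyperplane, and put $B_\a=\sum_{H_j\supset X_\a}B^j$. The collection $\W=\{W,B^j\}$ is a \emph{level zero quiver} if $[B^j,B_\a]=0$ whenever $l(\a)=2$ and $H_j\supset X_\a$. We shall impose the condition
\begin{equation}\label{NR}
\text{no $B_\a$ has a nonzero integer eigenvalue.}
\end{equation}
It holds if all $B^j$ are close to zero.

Let $\A=\bigoplus\A_\a$ be the Orlik--Solomon algebra, with generators $h_j$. The summand $\A_\a$ is spanned by the products of independent hyperplanes with intersection $\X_\a$. The sum $\bigoplus_{\b\geq\a}\A_\b$ is the Orlik--Solomon algebra of the hyperplanes containing $X_\a$. It carries an odd derivation $\delta$ with $\delta h_j=1$ and $\delta^2=0$, see \cite[Chapter 3]{OT}.

Define $J_*\W=\{V_\a,A_{\b\a}\}$ as follows. Put $V_\a=\A_\a\ot W$. Let $A_{\b\a}$ be the component of left multiplication by $\omega=\sum h_j\ot B^j$ if $\a\succ\b$, and the component of $\delta$ if $\b\succ\a$.

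Define $J_{!*}\W=\{U_\a\}$ by letting $U_\a\subset V_\a$ be the span of the vectors
\[
A_{\a_m\a_{m-1}}\cdots A_{\a_1\a_0}v
=\sum_{H_{j_1}\supset X_{\a_1},\,\dots,\,H_{j_m}\supset X_{\a_m}}
h_{j_m}\cdots h_{j_1}\ot B^{j_m}\cdots B^{j_1}v ,
\]
where $v\in W$ and $\ee=\a_0\succ\dots\succ\a_m=\a$. Up to sign, these vectors are the values of the Shapovalov map. Thus $J_*\W$ and $J_{!*}\W$ are the quiver direct image and the quiver MacPherson extension of \cite[Section 3.6]{KV}. For $\dim W=1$, their complexes $C_+$ are the Aomoto complex and the complex of flag forms.

\begin{proposition}\label{OS}
The collection $J_*\W$ is a quiver, and $J_{!*}\W$ is a subquiver. For $x\in X_\a$, the operator $S$ of $(J_*\W)_x$ is $1\ot B_\a$. If $\a\neq\ee$, the complex $C_-((J_*\W)_x)$ is acyclic.
\end{proposition}

See Section \ref{pOS} for the proof.

\section{Quiver $D$-modules}

\subsection{Free resolution}
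Let $D\supset\T$ be the ring of polynomial differential operators on $X$. As $X$ is affine, we identify quasi-coherent sheaves of $\mathcal D_X$-modules with their global sections. The module $E\V$ is generated by $V$, with relations
\begin{equation}\label{E}
t\,v=\sum_\b\langle t,w_{\b\a}\rangle\,A_{\b\a}v,\qquad t\in\T_\a,\quad v\in V_\a .
\end{equation}
Put
\[
G=\bigoplus_\a\bigwedge\T_\a\ot V_\a,\qquad \R\V=D\ot G,
\]
with $\bigwedge^r$ placed in degree $-r$. For $u\in D$, $\tau=t_1\wedge\dots\wedge t_r\in\bigwedge^r\T_\a$ and $v\in V_\a$, set
\begin{align*}
d_1(u\ot\tau\ot v)&=\sum_i(-1)^{i+1}\,ut_i\ot t_1\wedge\dots\widehat{t_i}\dots\wedge t_r\ot v,\\
d_0(u\ot\tau\ot v)&=\sum_\b u\ot\iota_{w_{\b\a}}\tau\ot A_{\b\a}v,
\end{align*}
and $d=d_1-d_0$.

\begin{theorem}\label{A}
For every arrangement and every quiver $\V$, we have $d^2=0$, and the sequence
\[
0\to\R^{-N}\V\xrightarrow{d}\cdots\xrightarrow{d}\R^0\V\to E\V\to0
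\]
is exact.
\end{theorem}

See Section \ref{pA} for the proof.

\subsection{Direct image}\label{dirim}
Let $f_j=0$ be an equation of $H_j$. For a level zero quiver $\W$, denote by $E^0\W$ the bundle $\mathcal O_{X^0}\ot W$ with the flat connection $d+\sum B^j\,d\log f_j$.

\begin{theorem}\label{star}
For every arrangement, condition \eqref{NR} implies that $E(J_*\W)\simeq j_{0*}E^0\W$.
\end{theorem}

See Section \ref{pC} for the proof.

\section{Quiver perverse sheaves}

\subsection{Cohomology of a quiver perverse sheaf}
Holomorphic top forms are a right $D$-module $\Omega^{an}$, on which a vector field acts by minus the Lie derivative. By Theorem \ref{A}, the de Rham complex $DR(E\V)=\Omega^{an}\ot^L_DE\V$ is represented by
\[
\Q\V=\Omega^{an}\ot_D\R\V=\Omega^{an}\ot G .
\]
Its terms are free $\mathcal O^{an}$-modules of finite rank and $X$ is Stein. So its hypercohomology is the cohomology of $\Gamma(X,\Q\V)$.

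\begin{theorem}\label{B}
Let $\V$ be a quiver of a central arrangement. Suppose that $S$ has no negative integer eigenvalue, as is the case when all $A_{\b\a}$ are close to zero. Then $\Gamma(X,\Q\V)$ is quasi-isomorphic to $C_+(\V)[N]$. Hence
\[
H^k(X,DR(E\V))\simeq H^{k+N}(C_+(\V)).
\]
\end{theorem}

See Section \ref{pB} for the proof.

\subsection{Intersection cohomology}
Let $\LL$ be the local system of flat sections of $E^0\W$. Put $I\!H^k(X,\LL)=H^{k-N}(X,j_{0!*}\LL[N])$.

\begin{theorem}\label{IC}
For every arrangement, condition \eqref{NR} implies that
\[
\Q(J_*\W)\simeq Rj_{0*}\LL[N],\qquad \Q(J_{!*}\W)\simeq j_{0!*}\LL[N].
\]
If moreover the arrangement is central, then
\[
H^k(X^0,\LL)\simeq H^k(C_+(J_*\W)),\qquad I\!H^k(X,\LL)\simeq H^k(C_+(J_{!*}\W)).
\]
\end{theorem}

See Section \ref{pC} for the proof.

\section{Proofs}

\subsection{Proof of Theorem \ref{A}}\label{pA}
The elements of $\T_\a$ commute in $D$, so $d_1^2=0$. Contractions anticommute, so $d_0d_1+d_1d_0=0$. The component of $d_0^2$ from $\a$ to $\g$ is
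\begin{equation}\label{d0}
\sum_\b\iota_{w_{\g\b}}\iota_{w_{\b\a}}\ot A_{\g\b}A_{\b\a}.
\end{equation}
Write $w=w_{\b\a}$ and $w'=w_{\g\b}$. On $\bigwedge\T_\a$, the operator $\iota_{w'}\iota_w$ is the contraction with the two-form
\[
\sigma(s,t)=\langle s,w\rangle\langle t,w'\rangle-\langle t,w\rangle\langle s,w'\rangle,\qquad s,t\in\T_\a .
\]
By \eqref{norm}, $e_\g=c(w')c(w)e_\a$. Apply $c(s)c(t)$ and move these two factors to the right by \eqref{cliff}. We obtain
\[
c(s)c(t)\,e_\g=\sigma(s,t)\,e_\a .
\]
The left side does not involve $\b$. Hence $\sigma$ is the same for all $\b$, and \eqref{d0} equals $\iota_\sigma\ot S_{\g\a}$. If $T_\g\neq T_\a$, then $S_{\g\a}=0$ by \eqref{rel}. If $T_\g=T_\a$, then $e_\g$ is a multiple of $e_\a$, so $c(t)e_\g=0$ and $\sigma=0$. Thus $d^2=0$.

By \eqref{E}, the cokernel of $d:\R^{-1}\V\to\R^0\V$ is $E\V$. It remains to prove exactness in negative degrees. Define an increasing filtration of $\R\V$, indexed by $\frac12\mathbb Z_{\geq0}$, by giving the level
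\[
\operatorname{ord}u+p+\tfrac12\,l(\a)
\]
to $u\ot\xi_1\wedge\dots\wedge\xi_p\wedge f_1\wedge\dots\wedge f_q\ot v$, where $\xi_i\in T_\a$, $f_i\in F_\a$, $v\in V_\a$. The map $d_1$ preserves the filtration. A component of $d_0$ either lowers $p$ by one and raises $l(\a)$ by one, or keeps $p$ and lowers $l(\a)$ by one. In both cases it lowers the level by $\frac12$. So $\gr d=\gr d_1$.

Therefore $\gr\R\V$ is a direct sum over $\a$. Choose coordinates in which $\X_\a=\{z_1=\dots=z_l=0\}$. The summand of $\a$ is $V_\a$ tensored with the Koszul complex of the variables $z_1,\dots,z_l,\zeta_{l+1},\dots,\zeta_N$ in the polynomial ring $\gr D=\C[z,\zeta]$. It is exact in negative degrees. Hence the level of any nonzero cycle of negative degree in $\R\V$ can be lowered by subtracting a boundary. After finitely many steps the cycle becomes zero. \hfill$\square$

\subsection{Proof of Theorem \ref{B}}\label{pB}
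The arrangement is now central. Give linear functions weight $1$ and constant vector fields weight $-1$, both in $D$ and in $\T$. Give $V_\a$ weight $\dim X_\a$. Then $d$ preserves the total weight. The Euler operator $\Theta=\sum\partial_iz_i$ does not depend on the linear coordinates, and $[\Theta,u]=(\wt u)u$ for homogeneous $u\in D$.

\begin{lemma}\label{euler}
In $E\V$ we have $(\Theta-\dim X_\a)v=Sv$ for $v\in V_\a$.
\end{lemma}

{\it Proof}. Choose linear coordinates with $\X_\a=\{z_1=\dots=z_l=0\}$. Put $(t_i,t^i)=(z_i,\partial_i)$ for $i\leq l$ and $(t_i,t^i)=(\partial_i,z_i)$ for $i>l$. Then the $t_i$ form a basis of $\T_\a$, and $\Theta-\dim X_\a=\sum t^it_i$. Adding to $w_{\b\a}$ an element of $\T_\a\cap\T_\b$, we may assume that it lies in the span of the $t^i$, that is, $w_{\b\a}=\sum_i\langle t_i,w_{\b\a}\rangle t^i$. Two applications of \eqref{E} give
\[
\sum_it^it_i\,v=\sum_\b w_{\b\a}\,A_{\b\a}v=\sum_{\b,\g}\langle w_{\b\a},w_{\g\b}\rangle\,A_{\g\b}A_{\b\a}v .
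\]
Let $\kappa$ be the linear form on $\bigwedge T$ that equals $1$ on $e_\a$ and vanishes on the monomials in the $\partial_i$ not proportional to $e_\a$. Then $\kappa\circ c(t^i)=0$ for all $i$, so \eqref{cliff} and \eqref{norm} give
\[
\kappa(e_\g)=\kappa\big(c(w_{\g\b})c(w_{\b\a})e_\a\big)=\langle w_{\b\a},w_{\g\b}\rangle .
\]
Our sum is thus $\sum_\g\kappa(e_\g)S_{\g\a}v$. A central arrangement has no parallel strata, so by \eqref{rel} only the term $S_{\a\a}v$ remains. \hfill$\square$

\medskip
Let $b$ be the minimal polynomial of $S$. For a right $D$-module $P$, define an operator on $P\ot_D\R\V=P\ot G$ by
\[
\varphi(p\ot g)=p\,(\Theta-\wt g)\ot g .
\]

\begin{lemma}\label{homot}
The operator $b(\varphi)$ is a chain map homotopic to zero.
\end{lemma}

{\it Proof}. First let $P=D$. Then $\varphi$ is left $D$-linear, and $\varphi(y)=(\Theta-\wt y)y$ for every homogeneous $y\in\R\V$. So $\varphi$ commutes with $d$. By Lemma \ref{euler}, the induced endomorphism of $E\V$ acts on the generators as $S$. Hence $b(\varphi)$ induces zero on $E\V$. Since $\R\V$ is a free resolution, $b(\varphi)=dh+hd$ for some $D$-linear $h$. Now tensor this identity with $P$. \hfill$\square$

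\medskip
Take $P=\Gamma(X,\Omega^{an})$, and write $dz=dz_1\wedge\dots\wedge dz_N$. If $u$ is a homogeneous polynomial of degree $m$, give $u\,dz$ weight $m$. We have $(u\,dz)\Theta=-m\,u\,dz$. So $\varphi$ acts as $-k$ on elements of total weight $k$.

The weights of $G$ are nonnegative, and its part of weight zero is $\bigoplus e_\a\ot V_\a$. Taylor expansion splits $P\ot G$ into a direct sum of complexes $K_0\oplus K_+$. Here $K_0=\bigoplus dz\ot e_\a\ot V_\a$, and $K_+$ consists of the convergent series whose terms have weights $k\geq1$.

The numbers $b(-k)$, $k\geq1$, are nonzero and their inverses are bounded. So dividing the term of weight $k$ by $b(-k)$ preserves convergence, and $b(\varphi)$ is invertible on $K_+$. By Lemma \ref{homot} it acts as zero on cohomology. Hence $K_+$ is acyclic.

Finally, $dz\ot e_\a\ot v$ has degree $l(\a)-N$ and is killed by $d_1$. By \eqref{norm},
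\[
d_0(dz\ot e_\a\ot v)=\sum_{\b,\ \a\succ\b}dz\ot e_\b\ot A_{\b\a}v .
\]
Thus $K_0\simeq C_+(\V)[N]$. \hfill$\square$

\subsection{Proof of Proposition \ref{OS}}\label{pOS}
Each relation (b) or (c) involves only strata whose closures have a common point. So we may check these relations, and the assertions about $(J_*\W)_x$, for a central arrangement.

Let $l(\a)=2$ and fix $H_k\supset X_\a$. For $H_i,H_j\supset X_\a$ we have $h_ih_j=h_kh_j-h_kh_i$. So the component of $\omega^2$ at $\a$ is $\sum_{H_j\supset X_\a}h_kh_j\ot[B_\a,B^j]=0$. Since $\delta^2=0$ and $\delta h_j+h_j\delta=1$ as operators, we get
\[
(\omega+\delta)^2=1\ot\sum_jB^j .
\]
The components of the left side are the $S_{\g\a}$. This proves (b), (c) and the formula for $S$. Multiplication by any $h_j$ is a contracting homotopy for $C_-$.

By definition, $U_\a=\sum_{\b\succ\a}A_{\a\b}U_\b$ for $\a\neq\ee$. It remains to show that $A_{\g\a}A_{\a\b}U_\b\subset U_\g$ for $\b,\g\succ\a$. We use induction on $l(\a)$. The case $l(\a)=1$ is clear, as $U_\ee=V_\ee$. If $\g\neq\b$, relation (c) gives
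\[
A_{\g\a}A_{\a\b}=-\sum_{\rho\succ\b,\ \rho\succ\g}A_{\g\rho}A_{\rho\b},
\]
and the induction hypothesis applies. The case $\g=\b$ reduces to this one, because (b) gives $A_{\a\b}A_{\b\rho}U_\rho\subset\sum_{\b'\succ\a,\ \b'\neq\b}A_{\a\b'}U_{\b'}$ for every $\rho\succ\b$. \hfill$\square$

\subsection{Proof of Theorems \ref{star} and \ref{IC}}\label{pC}
We begin with two lemmas on an arbitrary quiver of an arbitrary arrangement.

\begin{lemma}\label{hol}
The functor $E$ is exact and $E\V$ is holonomic. The restriction of $E\V$ to $X^0$ is $\mathcal O_{X^0}\ot V_\ee$ with the connection $d+\sum A_{\ee j}A_{j\ee}\,d\log f_j$.
\end{lemma}

{\it Proof}. The functor $\R$ is exact, hence so is $E$ by Theorem \ref{A}. In Section \ref{pA} the complex $\gr\R\V$ has cohomology only in degree zero. Therefore
\[
\gr E\V=H^0(\gr\R\V)=\bigoplus_\a\mathcal O(T^*_{\X_\a}X)\ot V_\a .
\]
The integer levels form a good filtration, so $E\V$ is holonomic. Over $X^0$ only $\mathcal O\ot V_\ee$ remains. Take $f_j=w_{j\ee}$. By \eqref{cliff} and \eqref{norm}, $\langle f_j,w_{\ee j}\rangle=1$. For $v\in V_\ee$, relations \eqref{E} now read $\xi v=\sum\xi(f_j)A_{j\ee}v$ and $f_jA_{j\ee}v=A_{\ee j}A_{j\ee}v$. \hfill$\square$

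\medskip
Take a point $x$ as the origin. Consider the right $D$-modules
\[
\widehat\Omega_x=\C[[z]]\,dz,\qquad \Delta_x=D\Big/\sum z_iD=\C[\partial].
\]
The complex $\Delta_x\ot^L_DM=\C_x\ot^L_{\mathcal O}M$ is the \emph{derived fibre} of $M$ at $x$.

\begin{lemma}\label{local}
Suppose that the operator $S$ of $\V_x$ has no nonzero integer eigenvalue. Then there are quasi-isomorphisms
\[
\widehat\Omega_x\ot_D\R\V\simeq C_+(\V_x)[N],\qquad \Delta_x\ot_D\R\V\simeq C_-(\V_x).
\]
\end{lemma}

{\it Proof}. We first consider $\V_x$ itself. By Section \ref{pB}, the graded complex $\C[z]dz\ot_D\R\V_x$ is acyclic outside weight $0$, where it is $C_+(\V_x)[N]$.

The weights $k$ of $\Delta_x\ot_D\R\V_x$ are at most $N$. A monomial $p\in\C[\partial]$ of degree $m$ satisfies $p\Theta=(N+m)p$. So $\varphi=N-k$, and by Lemma \ref{homot} the parts of weight $k<N$ are acyclic. The part of weight $N$ is $\bigoplus\bigwedge^{\rm top}F_\a\ot V_\a$, and $d_1$ vanishes on it. The forms $n_\a=dz(e_\a\wedge\,\cdot\,)\in\bigwedge^{\rm top}F_\a$ satisfy $\iota_{w_{\b\a}}n_\a=(-1)^{\dim X_\a}n_\b$ for $\b\succ\a$. Hence this part is isomorphic to $C_-(\V_x)$.

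Now return to $\V$, and let $P$ be $\widehat\Omega_x$ or $\Delta_x$. Denote the constant function $1\in F$ by $\epsilon$ and give it weight $0$. The formulas for $d_0$ and $d_1$ define weight-preserving operators on $P\ot\bigwedge\T\ot V$. Filter the subspace $P\ot G$ by the conditions ``weight $\geq k$''. Passing to the graded complex leaves $\T_\a$ unchanged if $x\in\X_\a$. Otherwise it replaces $\T_\a$ by
\[
\T'_\a=T_\a\oplus F^0_\a\oplus\C\epsilon,\qquad F^0_\a=\{f\in F_\a\mid f(x)=0\}.
\]
The summands with $x\notin\X_\a$ form a subcomplex of the graded complex. Indeed, if $\b$ is adjacent to such an $\a$ and $x\in\X_\b$, then $\b\succ\a$ and $F^0_\a=F_\b$, so $w_{\b\a}\in T_\b$ is orthogonal to $\T'_\a$. This subcomplex is contractible, because
\[
d(\epsilon\wedge y)+\epsilon\wedge dy=y .
\]
The quotient by it is the graded complex of $\V_x$ computed above.

Thus $\gr(P\ot G)$ has the required cohomology, all of it in a single weight. The filtration is exhaustive. It is complete for $\widehat\Omega_x$, and it vanishes beyond weight $N$ for $\Delta_x$. So $P\ot G$ has the same cohomology. \hfill$\square$

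\medskip
We use the following general facts, see \cite{HTT} for (i)--(iii) and \cite{BBD} for (iv).
\begin{enumerate}
\item[(i)] A bounded complex with holonomic cohomology is acyclic if all its derived fibres vanish. (Near a general point of its support, the cohomology modules are direct images of vector bundles with connection, by Kashiwara's equivalence.)
\item[(ii)] $DR$ is an exact functor from holonomic modules to perverse sheaves. If $M$ is a regular connection on $X^0$, such as $E^0\W$, then $j_{0*}M$ and its submodules are regular holonomic, and $DR(j_{0*}M)\simeq Rj_{0*}DR(M)$.
\item[(iii)] If $M$ is regular holonomic, then $DR(M)_x\simeq\widehat\Omega_x\ot^L_DM$. This is the comparison of convergent and formal solutions \cite{KK}, applied to the dual of $M$.
\item[(iv)] A perverse extension of $\LL[N]$ is $j_{0!*}\LL[N]$ if it has no nonzero subobject or quotient supported on $Z=X\setminus X^0$. The sheaf $Rj_{0*}\LL[N]$ has no such subobject. A perverse sheaf $\mathcal P$ has no such quotient if, for every $k$, the support of $\mathcal H^k(\mathcal P)|_Z$ is empty or has dimension less than $-k$.
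\end{enumerate}

{\it Proof of Theorem \ref{star}}. By Lemma \ref{hol}, the holonomic module $M=E(J_*\W)$ restricts to $E^0\W$ on $X^0$. Consider the adjunction map $M\to j_{0*}E^0\W$, an isomorphism over $X^0$. Let $x\in H_j$. The derived fibre of $M$ at $x$ vanishes by Proposition \ref{OS} and Lemma \ref{local}. That of $j_{0*}E^0\W$ vanishes because $f_j$ acts invertibly on this module. By (i), the cone of the map is acyclic. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{IC}}. Theorem \ref{star} and (ii) give $\Q(J_*\W)\simeq Rj_{0*}\LL[N]$.

Put $\U=J_{!*}\W$. Since $E$ is exact, $E\U$ is a submodule of $j_{0*}E^0\W$. Hence it is regular, and $\Q\U$ is a perverse subsheaf of $Rj_{0*}\LL[N]$ which restricts to $\LL[N]$ on $X^0$.

Let $x\in X_\a$ with $\a\neq\ee$. The operator $S$ of $\U_x$ is a restriction of $1\ot B_\a$. By (iii) and Lemma \ref{local}, the stalk of $\Q\U$ at $x$ is $C_+(\U_x)[N]$. The last term of this complex is $U_\a$, in degree $-\dim X_\a$. The last differential is onto, by the definition of $U_\a$. So $\mathcal H^k(\Q\U)_x=0$ for $k\geq-\dim X_\a$, and (iv) gives $\Q\U\simeq j_{0!*}\LL[N]$.

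If the arrangement is central, Proposition \ref{OS} with $x=0$ shows that Theorem \ref{B} applies to $J_*\W$ and to its subquiver $\U$. This gives the two formulas for cohomology. \hfill$\square$

\end{document}
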